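\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\vcsp}{VCSP}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Tractability for Submodular\\ Piecewise Linear Homogeneous Valued Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valued constraint satisfaction problems (VCSPs) ask whether a sum of cost functions can be kept within a given threshold. Bodirsky, Mamino, and Viola proved that, over the rationals, this can be decided in polynomial time for every finite set of submodular piecewise linear homogeneous cost functions. Both of their proofs pass through a non-Archimedean extension of the rationals. We give a short proof of the full theorem that stays in the rationals and relies only on textbook linear programming. The idea is to perturb the coefficients of the constraints rather than the solutions. Every solvable instance then has a solution at a vertex of a polytope, and the coordinates of such vertices lie in an explicit set of polynomial size. One linear program optimises over this set.
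\end{abstract}

\section{Introduction}

The input of a \emph{valued constraint satisfaction problem (VCSP)} is a threshold together with a sum of cost functions, each applied to a few variables. One has to decide whether some assignment keeps the sum within the threshold. Hard constraints are expressed by the cost $+\infty$. Over a finite domain, submodularity of the cost functions is a classical reason for such a problem to be tractable~\cite{CCJK}.

Bodirsky, Mamino, and Viola~\cite{BMV18} carried this result over to the domain $\Q$, for the class of \emph{piecewise linear homogeneous (PLH)} cost functions. These are defined by case distinctions that compare multiples of variables with each other and with constants.

\begin{example}\label{expl:intro}
The cost functions $g(x):=-x$ and
\[
f(x,y):=\begin{cases}\max(2x,y)&\text{if } 0<y<3x\\ +\infty&\text{otherwise}\end{cases}
\]
are PLH and submodular. Neither has a minimum: $g$ is unbounded below, and the infimum $0$ of $f$ is excluded by a strict inequality.
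\end{example}

The main theorem of~\cite{BMV18} says that every finite set of submodular PLH cost functions has a VCSP in P. Its proof follows the \emph{sampling} method of Bodirsky, Macpherson, and Thapper~\cite{BMT}, in which the infinite domain is replaced by one of polynomial size. To cope with the two phenomena in Example~\ref{expl:intro}, the sample is built in the field of formal Laurent series. A submodular minimisation algorithm~\cite{IwataOrlin} is then transferred to that field, and a separate algorithm is developed for feasibility. The journal version~\cite{BMV22} starts from the same sample, passes from it to a problem with rational values, and applies the basic linear programming relaxation. It covers all PLH languages with fully symmetric fractional polymorphisms of all arities. The later work of Viola and \v{Z}ivn\'y~\cite{VZ} takes its PLH samples from~\cite{BMV22}.

In this paper we prove the theorem (Theorem~\ref{thm:tract}) without leaving $\Q$. Section~\ref{sect:vcsps} fixes the problem, and Section~\ref{sect:cost} gives a normal form for PLH functions. The new argument is in Section~\ref{sect:sampling}. We add the numbers $c\pm1/M$ and $\pm M$ to the coefficients $c$ of the language, for one explicit integer $M$, and take as sample the products of small powers of these numbers. That products of coefficients are the right candidates, and that there are few of them, is an observation from~\cite{BMV18}. Our contribution is that the enlarged set of coefficients deals with strict inequalities, unboundedness, and the threshold all at once. Section~\ref{sect:tract} finishes the proof with the same relaxation as~\cite{BMV22}. Its exactness for submodular functions is well known~\cite{Cooper,Werner,SoftAC,KTZ}, and we include a short proof. For completeness, Section~\ref{sect:maximal} proves the companion hardness result of~\cite{BMV18}. Section~\ref{sect:conclusion} recovers the other algorithmic results of that paper.

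\section{Valued Constraint Satisfaction Problems}
\label{sect:vcsps}

A \emph{cost function} of arity $r$ is a map $f\colon\Q^r\to\Q\cup\{+\infty\}$, and a \emph{language} is a set of cost functions. Rational numbers are written as fractions in binary.

\begin{definition}
Let $\Gamma$ be a fixed finite language. An \emph{instance} of $\vcsp(\Gamma)$ is a threshold $u\in\Q\cup\{+\infty\}$ together with an expression
\[
\phi(x_1,\dots,x_n)=\sum_{k=1}^m f_k\bigl(x_{i(k,1)},\dots,x_{i(k,r_k)}\bigr),\qquad f_1,\dots,f_m\in\Gamma .
\]
A \emph{solution} is a point $a\in\Q^n$ such that $\phi(a)$ is finite and at most $u$. The problem is to decide whether a solution exists.
\end{definition}

A variable may be repeated within a summand. We assume $n,m\ge1$, the other instances being trivial.

The tractability proof uses the following two standard facts about polyhedra in $\Q^d$, and no other outside result.
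\begin{itemize}
\item A non-empty polyhedron that contains no line has a vertex, and every affine function that is bounded below on it attains its minimum at a vertex. A vertex is not the midpoint of two distinct points of the polyhedron, and it is the unique solution of some $d$ of the defining constraints read as equations~\cite[Chapter~8]{Schrijver}.
\item In polynomial time one can decide whether a rational linear program is feasible, and find an optimal point if there is one~\cite[Chapter~13]{Schrijver}.
\end{itemize}

\section{Cost Functions over the Rationals}
\label{sect:cost}

\subsection{Piecewise Linear Homogeneous Functions}

\begin{definition}
A cost function $f$ is \emph{PLH} if its graph $\{(a,f(a))\mid f(a)<+\infty\}$ is first-order definable in the structure $(\Q;<,1,(c\,\cdot)_{c\in\Q})$, where $c\,\cdot$ denotes multiplication by $c$.
\end{definition}

Throughout, every point $x\in\Q^n$ is given an extra coordinate $x_0:=1$. Every term of the structure can then be written as $cx_j$ with $c\in\Q$ and $0\le j\le n$.

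\begin{definition}
Let $C\subset\Q$ be finite with $0\in C$. A \emph{$C$-form} is an expression $x_i-cx_j$ with $c\in C$ and $0\le i,j\le n$. Two points of $\Q^n$ lie in the same \emph{$C$-cell} if every $C$-form has the same sign (negative, zero, or positive) at both.
\end{definition}

Note that each of $x_0,\dots,x_n$ is a $C$-form, and that enlarging $C$ refines the partition into cells. The next lemma stands in for the quantifier elimination of~\cite{BMV18}. Its proof is the usual argument for dense orders.

\begin{lemma}\label{lem:cells}
For every PLH function $f$ there is a finite set $C\ni0$ such that, on each $C$-cell, $f$ is either identically $+\infty$ or equal to a single term $cx_j$ with $c\in C$.
\end{lemma}

\begin{proof}
Let $R\subseteq\Q^{r+1}$ be a union of $C$-cells, and call the last coordinate $y$. A $C$-form that depends on $y$ is a non-zero multiple of $y-t$, for a term $t$ in $x_0,\dots,x_r$. Let $T$ be the finite set of these terms. Obtain $C'$ from $C$ by adding their coefficients and all quotients of their non-zero coefficients.

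Let $a,b\in\Q^r$ lie in the same $C'$-cell. Then the terms in $T$ are ordered in the same way at $a$ and at $b$, ties included. Since $\Q$ is dense and has no endpoints, for each $y$ there is a $y'$ such that $y'-t(b)$ and $y-t(a)$ have the same sign for all $t\in T$. For every such $y'$,
\begin{equation}\label{eq:transfer}
(a,y)\in R\iff(b,y')\in R .
\end{equation}
So the projection of $R$ to $\Q^r$ is a union of $C'$-cells. Atomic formulas define unions of cells, and Boolean operations preserve this property. By induction, every definable set is a union of $C$-cells for some $C$.

Now let $R$ be the graph of $f$, and suppose that $y=f(a)$ is finite. Then $y=t(a)$ for some $t\in T$, because otherwise \eqref{eq:transfer} with $b=a$ would put $(a,y')$ in the graph for all $y'$ near $y$. Applying \eqref{eq:transfer} with $y'=t(b)$ shows that $f=t$ on the whole $C'$-cell of $a$. Hence $C'$ is as required.
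\end{proof}

In particular, a fixed PLH function can be evaluated in polynomial time, by looking up the signs of the $C$-forms in a finite table.

\subsection{Submodularity}

We apply $\min$ and $\max$ to tuples componentwise.

\begin{definition}
A cost function $f$ of arity $r$ is \emph{submodular} if
\[
f(\min(s,t))+f(\max(s,t))\le f(s)+f(t)\qquad\text{for all } s,t\in\Q^r .
\]
\end{definition}

\section{Sampling PLH Valued Constraints}
\label{sect:sampling}

This section proves the following result, in which submodularity plays no role.

\begin{theorem}\label{thm:sampling}
Let $\Gamma$ be a finite PLH language. From an instance of $\vcsp(\Gamma)$ one can compute in polynomial time a finite set $D\subset\Q$ such that, if the instance has a solution, then it has one in $D^n$.
\end{theorem}

Fix a set $C$ that satisfies Lemma~\ref{lem:cells} for all $f\in\Gamma$. Substituting variables in a $C$-form gives a $C$-form. Therefore, on each $C$-cell of $\Q^n$, the function $\phi$ is either identically $+\infty$ or a sum of $m$ terms $cx_j$ with $c\in C$.

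Let $q$ be the least common denominator of $C\cup\{u\}$, and define the integers
\[
B:=q\Bigl(1+|u|+m\max_{c\in C}|c|\Bigr),\qquad M:=(n+1)!\,B^{n+1}.
\]
If $u=+\infty$, we use $0$ in place of $u$ in these definitions. We first find a solution that satisfies its strict inequalities with a relative margin of $1/M$.

\begin{lemma}\label{lem:margin}
If the instance has a solution, then it has a solution $b\in[-M,M]^n$ such that for all $c\in C$ and $0\le i,j\le n$
\begin{equation}\label{eq:margin}
b_i=cb_j\qquad\text{or}\qquad |b_i-cb_j|\ge|b_j|/M .
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be a solution, and let $\ell(x_0,\dots,x_n)$ be the sum of $m$ terms that equals $\phi$ on the $C$-cell of $a$. Consider the following system in $n+1$ unknowns $z_0,\dots,z_n$. For each $C$-form we require
\[
z_i-cz_j\le-1,\qquad z_i-cz_j=0,\qquad\text{or}\qquad z_i-cz_j\ge1,
\]
according to its sign at $a$. If $u$ is finite, we also require $\ell(z)\le uz_0$.

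A large multiple of $(1,a_1,\dots,a_n)$ satisfies the system. Every unknown is a $C$-form and is thus bounded on at least one side; in particular $z_0\ge1$. So the system defines a non-empty polyhedron without lines, which has a vertex $z$. After multiplication by $q$, all coefficients and right-hand sides are integers of absolute value at most $B$. Cramer's rule gives $|z_i|\le M$ for all $i$.

Put $b_i:=z_i/z_0$. Then $b$ lies in $[-M,M]^n$ and in the cell of $a$, and $\phi(b)=\ell(z)/z_0\le u$. If $b_i\ne cb_j$, then $|z_i-cz_j|\ge1\ge|z_j|/M$, and dividing by $z_0$ gives \eqref{eq:margin}.
\end{proof}

For a finite set $S\subset\Q$, an \emph{$S$-inequality} is one of the form $x_i\le sx_j$ or $x_i\ge sx_j$, with $s\in S$ and $0\le i,j\le n$. Let
\[
D(S,n):=\{0\}\cup\Bigl\{\prod_{s\in S\setminus\{0\}}s^{e_s}\Bigm| e_s\in\mathbb Z,\ |e_s|\le n\Bigr\}.
\]
The propagation along a graph in the next proof is the idea behind \cite[Lemma~4.10]{BMV18}.

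\begin{lemma}\label{lem:vertex}
Every vertex $v$ of a polyhedron in $\Q^n$ defined by $S$-inequalities lies in $D(S,n)^n$.
\end{lemma}

\begin{proof}
Join $i,j\in\{0,\dots,n\}$ by an edge if $v_i=sv_j$ for some non-zero $s\in S$. Let $J$ be the connected component of $0$. Starting from $v_0=1$ and following a path of at most $n$ edges, we get $v_i\in D(S,n)$ for all $i\in J$.

Obtain $v^+$ and $v^-$ from $v$ by multiplying all coordinates outside $J$ by $1+\delta$ and $1-\delta$, respectively. Every equation $v_i=sv_j$ with $s\in S$ is preserved, since either $s=0$, or $i$ and $j$ lie in the same component. Inequalities that are strict at $v$ are preserved when $\delta>0$ is small. So $v^+$ and $v^-$ lie in the polyhedron and have the vertex $v$ as their midpoint. Hence $v^+=v^-$, that is, $v_i=0$ for all $i\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
We output $D:=D(S,n)$, where
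\[
S:=\{\,c-1/M,\ c,\ c+1/M\mid c\in C\,\}\cup\{-M,M\}.
\]
The set $C$ depends only on $\Gamma$, and $|D|\le1+(2n+1)^{3|C|+2}$. Each element of $D$ has $O(n\log M)$ bits, and $\log M$ is polynomial in the size of the instance. So $D$ can be listed in polynomial time.

Suppose that the instance has a solution, and take $b$ from Lemma~\ref{lem:margin}. Let $P$ be the polyhedron defined by \emph{all the $S$-inequalities that $b$ satisfies}. Then $b\in P\subseteq[-M,M]^n$. We claim that every $x\in P$ lies in the $C$-cell of $b$.

The condition $x_i-cx_j\ge|x_j|/M$ is the conjunction of the two $S$-inequalities $x_i\ge(c\pm1/M)x_j$. In the same way, $x_i-cx_j\le-|x_j|/M$ and $x_i=cx_j$ are conjunctions of two $S$-inequalities. By \eqref{eq:margin}, every $x\in P$ therefore satisfies
\[
x_i-cx_j\;\begin{cases}
\;\ge|x_j|/M&\text{if } b_i>cb_j\\
\;=0&\text{if } b_i=cb_j\\
\;\le-|x_j|/M&\text{if } b_i<cb_j
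\end{cases}
\]
for every $C$-form $x_i-cx_j$. The case $j=0$, $c=0$ shows that each $x_i$ has the sign of $b_i$. Now take any $C$-form $x_i-cx_j$. If $b_j\ne0$, then $x_j\ne0$, and the display shows that the form has the same sign at $x$ and at $b$. If $b_j=0$, then $x_j=0$, and the two values are $x_i$ and $b_i$, which again have the same sign. This proves the claim.

It follows that $\phi$ is finite and affine on $P$. So $P$ has a vertex $v$ with $\phi(v)\le\phi(b)\le u$, and $v\in D^n$ by Lemma~\ref{lem:vertex}.
\end{proof}

\section{Tractability of Submodular PLH Valued Constraints}
\label{sect:tract}

We now turn to the main result.

\begin{theorem}[Bodirsky--Mamino--Viola, {\cite[Theorem~5.1]{BMV18}}]\label{thm:tract}
If $\Gamma$ is a finite language of submodular PLH cost functions, then $\vcsp(\Gamma)$ can be solved in polynomial time.
\end{theorem}

It remains to minimise $\phi$ over $D^n$ for a given finite set $D\subset\Q$. Let $T_k:=\{t\in D^{r_k}\mid f_k(t)<+\infty\}$. The unknowns of the \emph{basic linear programming relaxation} are probability distributions $\lambda_k$ on $T_k$ for $1\le k\le m$, and $\mu_i$ on $D$ for $1\le i\le n$. The program is
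\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimise}\quad&\sum_{k=1}^m\sum_{t\in T_k}\lambda_k(t)f_k(t)\\
\text{subject to}\quad&\sum_{t\in T_k:\;t_p=d}\lambda_k(t)=\mu_{i(k,p)}(d)\qquad(1\le k\le m,\ 1\le p\le r_k,\ d\in D).
\end{aligned}
\end{equation}
Its feasible region is bounded, and all its constraints other than non-negativity are equations. Every $a\in D^n$ of finite cost gives a feasible point $w_a$ of value $\phi(a)$: concentrate $\mu_i$ on $a_i$, and $\lambda_k$ on $(a_{i(k,1)},\dots,a_{i(k,r_k)})$.

We write $\supp$ for the set of positions at which a vector is non-zero. The next lemma is a primal version of the known argument that selects the least surviving value of each variable; see~\cite{Werner,SoftAC}.

\begin{lemma}\label{lem:lp}
Let $f_1,\dots,f_m$ be submodular, let $(\lambda,\mu)$ be an optimal point of \eqref{eq:lp}, and put $a_i:=\min\supp\mu_i$. Then $\phi(a)$ is finite, and it is the minimum of $\phi$ on $D^n$.
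\end{lemma}

\begin{proof}
Among the optimal points whose support contains that of $(\lambda,\mu)$, choose $w^*=(\lambda^*,\mu^*)$ with the largest support.

We claim that $\supp\lambda^*_k$ is closed under $\min$. Take distinct $s,t\in\supp\lambda_k^*$. By submodularity, $\min(s,t)$ and $\max(s,t)$ lie in $T_k$. Remove a weight $\delta>0$, smaller than both $\lambda_k^*(s)$ and $\lambda^*_k(t)$, from each of $s$ and $t$, and add it to each of $\min(s,t)$ and $\max(s,t)$. The constraints still hold, because in each coordinate the two pairs of tuples have the same two entries. The value does not increase, by submodularity, and nothing leaves the support. By the choice of $w^*$, the tuple $\min(s,t)$ was already in $\supp\lambda^*_k$.

By the constraints of \eqref{eq:lp}, the $p$-th entries of the tuples in $\supp\lambda_k$ form the set $\supp\mu_{i(k,p)}$. So $(a_{i(k,1)},\dots,a_{i(k,r_k)})$ is the componentwise minimum of $\supp\lambda_k$, and by the claim it lies in $\supp\lambda^*_k$. Hence $\phi(a)$ is finite and $\supp w_a\subseteq\supp w^*$. It follows that $w^*+\eta(w^*-w_a)$ is feasible for small $\eta>0$. Its value is at least that of $w^*$, so the value of $w_a$ is at most that of $w^*$. Thus $w_a$ is optimal, and $\phi(a)\le\phi(b)$ for every $b\in D^n$ of finite cost.
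\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tract}]
Compute $D$ by Theorem~\ref{thm:sampling} and solve \eqref{eq:lp}. The arities in $\Gamma$ are bounded and its functions can be evaluated in polynomial time, so this takes polynomial time. If \eqref{eq:lp} is infeasible, then no point of $D^n$ has finite cost, and we reject. Otherwise we compute $a$ as in Lemma~\ref{lem:lp} and accept if, and only if, $\phi(a)\le u$. We thus accept exactly when there is a solution in $D^n$. By Theorem~\ref{thm:sampling}, this is the case exactly when there is one in $\Q^n$.
\end{proof}

\subsection{Why Do the Rationals Suffice?}

Two choices account for the shortness of the proof. First, the sample is allowed to depend on the threshold. The sample of~\cite{BMV18} depends only on $\Gamma$ and $n$, and a finite subset of $\Q$ cannot do that, as the function $g$ of Example~\ref{expl:intro} shows. But the threshold is part of the input, and it adds only one row to the system in Lemma~\ref{lem:margin}.

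Second, we shrink the cell before optimising. In~\cite{BMV18} a point is found in the closure of a region and is then moved infinitesimally into the region, after which the constraints and the threshold have to be checked again. Our polytope $P$ lies inside the cell from the start, so its best vertex is already a solution. It matters that the margin is relative. With additive margins, chains of equations $x_{i+1}=2x_i$ and $x_{i+1}=2x_i+1/M$ would produce exponentially many values. A relative margin keeps the inequalities homogeneous, at the price of a constant number of new coefficients.

\section{Maximal Tractability}
\label{sect:maximal}

It is also shown in~\cite{BMV18} that the submodular PLH functions form a \emph{maximally} tractable class: every larger PLH language has a finite subset with an NP-hard VCSP. There, this is deduced from the finite-domain theorem of Cohen, Cooper, Jeavons, and Krokhin~\cite{CCJK}. It also follows from a single gadget, in the spirit of their reduction.

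\begin{theorem}
For every cost function $f$ that is not submodular there is a submodular PLH function $g$ such that $\vcsp(\{f,g\})$ is NP-hard.
\end{theorem}

\begin{proof}
Choose tuples $t_{10}$ and $t_{01}$, with minimum $t_{00}$ and maximum $t_{11}$, such that
\[
f(t_{10})+f(t_{01})<f(t_{00})+f(t_{11}).
\]
Then $\alpha_{10}:=f(t_{10})$ and $\alpha_{01}:=f(t_{01})$ are finite. Since the inequality is strict, there are rationals $\alpha_{00}$, $\alpha_{11}$, and $\delta>0$ with
\[
\alpha_{00}+\alpha_{11}=\alpha_{10}+\alpha_{01},\qquad \alpha_{00}+\delta\le f(t_{00}),\qquad\alpha_{11}+\delta\le f(t_{11}).
\]
Define $g(x,y,z,t_{xy}):=\delta|y-z|-\alpha_{xy}$ for $x,y,z\in\{0,1\}$, and let $g$ be $+\infty$ elsewhere. Its graph is finite, so $g$ is PLH. The eight points of finite cost form a sublattice isomorphic to $\{0,1\}^3$, on which both $|y-z|$ and $-\alpha_{xy}$ are submodular. So $g$ is submodular.

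For $x,z\in\{0,1\}$, the minimum of $g(x,y,z,t)+f(t)$ over $y$ and $t$ is $0$ if $x\ne z$, and $\delta$ if $x=z$. For all other $x,z$ it is $+\infty$. Given a graph, sum this expression over its edges $xz$, with fresh variables $y$ and $t$ for each edge. The minimum of the sum is $\delta$ times the least number of edges that a bipartition of the vertices leaves uncut. This is a reduction from unweighted Max-Cut, which is NP-hard~\cite{GJS}.
\end{proof}

\section{Conclusion and Outlook}
\label{sect:conclusion}

A submodular PLH instance is solved by one linear program over an explicit set of rationals, and a rational solution is returned whenever one exists. Two further results of~\cite{BMV18} follow quickly.

The first is the tractability of the constraint satisfaction problem for finitely many PLH relations that are closed under $\max$. View the relations as cost functions with values $0$ and $+\infty$, and take $D$ from Theorem~\ref{thm:sampling}. If the instance is satisfiable, then \eqref{eq:lp} is feasible. Conversely, if $(\lambda,\mu)$ is feasible, then $a_i:=\max\supp\mu_i$ satisfies the instance, because its tuple in the $k$-th constraint is the componentwise maximum of $\supp\lambda_k$.

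The second is the computation of $\inf\phi$ in the submodular case. A finite infimum is the minimum of a sum of $m$ terms over the closure of a $C$-cell. This closure is defined by $C$-inequalities and contains no line, so by Lemma~\ref{lem:vertex} the minimum is attained in $D(C,n)^n$. Let $N$ be the $(n+1)$-st power of the product of the absolute values of all numerators and denominators in $C\setminus\{0\}$. A finite infimum is then an integer multiple of $1/N$ in $[-mN,mN]$. The thresholds $+\infty$ and $-mN-1$ detect the two infinite cases. Otherwise, binary search over the thresholds $(k+\frac12)/N$ with $k\in\mathbb Z$ finds the infimum, and one more call decides whether it is attained.

Homogeneity is essential to Lemma~\ref{lem:vertex}. The question raised in~\cite{BMV18}, whether all submodular piecewise linear languages are tractable, is therefore not addressed by this method.

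\end{document}
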